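\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Res}{Res}
\newcommand{\II}{\mathrm{II}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\title[Second variation of the Graham-Witten energy]
{A direct proof of the second variation formula for the Graham-Witten energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	At a minimal immersion into an Einstein manifold,
	the Hessian of the Graham-Witten energy is a product of shifted Jacobi operators,
	by a theorem of Takeuchi.
	We derive this theorem directly from the classical variational formulas
	for area and mean curvature.
	The energy is the residue of a function of one variable,
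	and the factors of its Hessian are the successive steps of a two-term recursion.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}

Motivated by the AdS/CFT correspondence,
Graham and Witten~\cite{GW} studied the divergent area of minimal submanifolds
in asymptotically hyperbolic Einstein spaces.
Suppose that the boundary at infinity of such a submanifold
is a closed manifold $\Sigma$ of dimension $2k$,
immersed in the conformal infinity $M$.
When the submanifold is cut off at height $\epsilon$,
its area contains a term $K \log (1/\epsilon)$,
and $K$ depends only on the immersion of $\Sigma$ and the conformal structure of $M$.
With the normalization of~\cite{T},
the \emph{Graham-Witten energy} is
\begin{equation} \label{eq:energy}
	\mathcal{E} = \frac{K}{2 c_{k}},
	\qquad
	c_{k} = \frac{(-1)^{k}}{4^{k} (k-1)! \, k!}.
\end{equation}
For surfaces in $\mathbb{R}^{3}$ or $S^{3}$ it is the Willmore energy.

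Graham and Reichert~\cite{GR} identified the gradient of $\mathcal{E}$
with a multiple of the so-called obstruction field,
and deduced that minimal immersions into Einstein manifolds are critical.
The second variation was computed by Weiner~\cite{W} for minimal surfaces in spheres,
and in~\cite{GR} for minimal hypersurfaces in $S^{5}$.
Takeuchi then found the general formula.

\begin{theorem}[{\cite[Theorem 1.1]{T}}] \label{thm:main}
	Let $(M, g)$ be a Riemannian manifold of dimension $n \geq 3$
	with $\Ric(g) = 2 \lambda (n-1) g$, $\lambda \in \mathbb{R}$.
	Let $f \colon \Sigma \to M$ be a minimal immersion
	of a closed manifold of dimension $2k \geq 2$,
	with Jacobi operator $J$.
	For a smooth family of immersions $F_{t} \colon \Sigma \to M$ with $F_{0} = f$,
	write $V$ for the normal part of $\partial_{t} F_{t} |_{t=0}$
	and $\mathcal{E}_{t}$ for the energy of $F_{t}$.
	Then
	\begin{equation*}
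		\left. \frac{d^{2} \mathcal{E}_{t}}{d t^{2}} \right|_{t=0}
		= \frac{1}{2k} \int_{\Sigma} g(\mathcal{J} V, V) \, d a_{f},
		\qquad
		\mathcal{J} = \prod_{l=1}^{k+1} [J + 2 \lambda (k+l)(k-l+1)],
	\end{equation*}
	where $d a_{f}$ is the area density of $f^{*} g$.
\end{theorem}

The proof in~\cite{T}, the only one we know of,
starts from the first variation theorem of Graham and Reichert.
It identifies the linearized obstruction field
with the logarithmic term in a boundary value problem,
and shows that this term is a universal homogeneous polynomial in $J$ and $\lambda$.
The polynomial is then determined on the example $S^{2k} \subset S^{2k+1}$,
by means of the Graham-Zworski description of the GJMS operators~\cite{GZ}
and the factorization of these operators for Einstein metrics~\cite{FG,Go}.
Thus the product structure is imported from another theorem.

The purpose of this note is to give a proof that needs none of these ingredients.
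Apart from the construction that defines $\mathcal{E}$,
it uses only the classical formulas \eqref{eq:var-H} and \eqref{eq:var-area} below.
There are two steps.
First, $K$ is the residue at the boundary of the area per unit height,
so its second variation can be computed slice by slice.
Second, in powers of the reciprocal $x$ of the warping function of the bulk metric,
the Jacobi equation in the bulk is a two-term recursion.
Each step of the recursion contributes one factor of $\mathcal{J}$.

Several of the ideas have precedents.
The minimal cylinder over $f$ comes from~\cite[Proposition 4.5]{GR},
and we follow~\cite{T} in differentiating the asymptotic minimality condition
to obtain an approximate Jacobi field.
Variations of renormalized integrals were treated through residues and finite parts
by Albin~\cite{A} and, for minimal submanifolds, by Marx-Kuo~\cite{MK}.
The analogue of Theorem~\ref{thm:main} for the total $Q$-curvature
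is due to Matsumoto~\cite{Ma} and to Guillarmou, Moroianu, and Schlenker~\cite{GMS}.
Our identity \eqref{eq:two-term} is a counterpart of the formula
for the ambient Laplacian on powers of the warping function,
which is the source of the product formulas in~\cite{Ma} and~\cite{CKLTY}.

For completeness we also deduce the principal application in~\cite{T}.
See \cite[Proposition 1.2]{GR} for $S^{4} \subset S^{5}$,
and Mezei~\cite{Me} for a related computation of entanglement entropy.

\begin{theorem}[{\cite[Theorem 1.2]{T}}] \label{thm:sphere}
	At a totally geodesic $S^{2k}$ in the unit sphere $S^{n}$,
	the Hessian of $\mathcal{E}$ is non-negative.
	It vanishes on a normal field exactly when
	that field is the normal part of a conformal vector field of $S^{n}$.
\end{theorem}

Sections~\ref{sec:preliminaries} and~\ref{sec:energy}
recall the classical formulas and the definition of the energy.
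Section~\ref{sec:cylinder} computes the second variation of the area of the cylinder,
and Section~\ref{sec:proof} derives Theorem~\ref{thm:main} from it.
Theorem~\ref{thm:sphere} is proved in Section~\ref{sec:application}.

\section{Preliminaries} \label{sec:preliminaries}

Let $f$ be an immersion of a $d$-dimensional manifold $\Sigma$
into a Riemannian manifold $(M, g)$.
We write $N \Sigma$ for its normal bundle,
$\bot$ for the normal projection,
$\II$ for the second fundamental form,
and $H = d^{-1} \operatorname{tr} \II$ for the mean curvature.
In an orthonormal tangent frame $(e_{i})$,
the \emph{Jacobi operator} acts on $\nu \in \Gamma(N \Sigma)$ by
\begin{equation*}
	J \nu
	= \Delta^{\bot} \nu - \sum_{i} (R(\nu, e_{i}) e_{i})^{\bot}
	- \sum_{i, j} g(\II(e_{i}, e_{j}), \nu) \, \II(e_{i}, e_{j}).
\end{equation*}
Here $\Delta^{\bot}$ is the non-negative Laplacian of the normal connection
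and $R(X, Y) = [\nabla_{X}, \nabla_{Y}] - \nabla_{[X, Y]}$.
The operator $J$ is formally self-adjoint.

Suppose that $f$ is minimal.
Let $F_{t}$ be a smooth family of immersions with $F_{0} = f$,
and put $V = (\partial_{t} F_{t} |_{t=0})^{\bot}$.
The mean curvature $H_{t}$ of $F_{t}$ satisfies
\begin{equation} \label{eq:var-H}
	\partial_{t} H_{t} |_{t=0} = - d^{-1} J V.
\end{equation}
Because $H_{0} = 0$,
the derivative may be taken componentwise in any coordinates on $M$.
If $F_{t} = f$ outside a compact set, then
\begin{equation} \label{eq:var-area}
	\Area(F_{t}) - \Area(f)
	= \frac{t^{2}}{2} \int_{\Sigma} g(J V, V) \, d a_{f} + O(t^{3}),
\end{equation}
the areas being measured on a compact neighborhood of that set.
For these standard facts, see \cite[Section 2]{W} and \cite[Section 3.2]{S}.
The tangential part of the variation field does not appear,
since it can be removed by a reparametrization.

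\section{Graham-Witten energy} \label{sec:energy}

From here on, $(M, g)$ and $\Sigma$ are as in Theorem~\ref{thm:main}.
We assume $2k < n$;
in codimension zero every variation is a reparametrization, and there is nothing to prove.
The asymptotically hyperbolic Einstein metric used to define the energy
can be taken to be
\begin{equation*}
	g^{+} = \frac{d r^{2} + (1 - \lambda r^{2}/2)^{2} g}{r^{2}}
	\qquad \text{on } M^{+} = (0, \epsilon_{0}) \times M;
\end{equation*}
see~\cite{FG,GR}.
We decrease $\epsilon_{0} > 0$ whenever necessary.
Orders of vanishing at $r = 0$ refer to the metric $\overline{g} = r^{2} g^{+}$,
which is smooth up to $r = 0$.

Let $F \colon \Sigma \to M$ be any immersion.
By \cite[Theorem 3.1]{GR},
there are unique normal fields $u^{(1)}, \dots, u^{(k)}$ along $F$
for which the mean curvature $H^{+}$, with respect to $g^{+}$, of
\begin{equation*}
	F^{+} \colon (0, \epsilon_{0}) \times \Sigma \to M^{+},
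	\qquad
	F^{+}(r, p) = (r, \Exp u^{r}(p)),
	\qquad
	u^{r} = \sum_{l=1}^{k} r^{2l} u^{(l)},
\end{equation*}
satisfies
\begin{equation} \label{eq:minimal}
	H^{+} = O(r^{2k+2}).
\end{equation}
Here $\Exp$ is the exponential map of $g$.
By definition,
$K$ is the coefficient of $\log (1/\epsilon)$
in the expansion, as $\epsilon \to 0$,
of the area of $F^{+}$ over $(\epsilon, \epsilon_{0}) \times \Sigma$,
and the energy of $F$ is given by \eqref{eq:energy}.
(In~\cite{T}, $u^{r}$ has a further term of order $r^{2k+2} \log r$.
That term changes the area density by $O(|\log r|) \, d r \, d a_{F}$,
which is integrable, so it does not affect $K$.)

The construction is smooth in parameters.
Indeed, the conformal transformation law of the mean curvature reads
$H^{+} = r^{2} \overline{H} + r (\partial_{r})^{\bot}$,
with $\overline{H}$ the mean curvature for $\overline{g}$.
Adding $r^{m} \nu$ to $u^{r}$, where $m \geq 2$,
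therefore adds $m (m - 2k - 2) r^{m} \nu + O(r^{m+1})$ to $(2k+1) H^{+}$.
Hence $u^{(l)}$ is a fixed multiple of the $r^{2l}$-coefficient
of the mean curvature produced by $\sum_{i < l} r^{2i} u^{(i)}$.
By induction on $l$,
if $F_{t}$ is a smooth family of immersions,
then $F_{t}^{+}$ and its mean curvature $H_{t}^{+}$
are smooth in $(t, r, p)$ up to $r = 0$.

\section{Variations of the cylinder} \label{sec:cylinder}

In place of $r$ we use the two defining functions
\begin{equation*}
	x = \frac{r}{1 - \lambda r^{2}/2},
	\qquad
	s = \int_{0}^{r} \frac{d \tau}{1 - \lambda \tau^{2}/2},
\end{equation*}
both of the form $r + O(r^{3})$.
We take $s \in (0, s_{0})$ as the coordinate on the first factor of $M^{+}$,
and denote $\partial_{s}$ by a prime.
Since $d s / x = d r / r$ and $x' = (1 + \lambda r^{2}/2)/(1 - \lambda r^{2}/2)$,
we have
\begin{equation} \label{eq:x}
	g^{+} = \frac{d s^{2} + g}{x^{2}},
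	\qquad
	(x')^{2} = 1 + 2 \lambda x^{2},
	\qquad
	x'' = 2 \lambda x.
\end{equation}

Let $f \colon \Sigma \to M$ be minimal.
The \emph{cylinder} over $f$ is the immersion $(s, p) \mapsto (s, f(p))$ into $M^{+}$.
Its normal fields are the families $W(s)$ of sections of $N \Sigma$.
For such fields, set
\begin{equation*}
	\rho = x^{-2k-1},
	\qquad
	L W = J W - \rho^{-1} (\rho W')'.
\end{equation*}
We write $\langle \mu, \nu \rangle = \int_{\Sigma} g(\mu, \nu) \, d a_{f}$
for $\mu, \nu \in \Gamma(N \Sigma)$.

Consider a variation of the cylinder of the form $(s, p) \mapsto (s, \phi_{t,s}(p))$,
where $\phi_{t,s} \colon \Sigma \to M$ is a smooth family of immersions with $\phi_{0,s} = f$.
The normal part of its variation field is
$W(s) = (\partial_{t} \phi_{t,s} |_{t=0})^{\bot}$.
In the product metric $d s^{2} + g$,
the area density is that of the slice $\phi_{t,s}$,
times $d s$,
times the length of the component of $(1, \partial_{s} \phi_{t,s})$ orthogonal to the slice.
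So the $g^{+}$-area between two heights is the integral in $s$ of
\begin{equation} \label{eq:A}
	A_{t}(s)
	= \rho \int_{\Sigma} \sqrt{1 + |(\partial_{s} \phi_{t,s})^{\bot}|_{g}^{2}} \; d a_{\phi_{t,s}},
\end{equation}
where $\bot$ refers to $\phi_{t,s}$.

\begin{proposition} \label{prop:cylinder}
	For every such variation, $\partial_{t} A_{t} |_{t=0} = 0$ and
	\begin{equation} \label{eq:second}
		\partial_{t}^{2} A_{t} |_{t=0}
		= \rho \langle L W, W \rangle + \bigl( \rho \langle W', W \rangle \bigr)'.
	\end{equation}
	The cylinder is minimal for $g^{+}$,
	and its Jacobi operator is $J^{+} = x^{2} L$.
\end{proposition}

\begin{proof}
	The field $\partial_{s} \phi_{t,s}$ vanishes at $t = 0$,
	and its $t$-derivative there has normal part $W'$.
	Thus the square root in \eqref{eq:A} is $1 + \frac{1}{2} t^{2} |W'|_{g}^{2} + O(t^{3})$.
	Applying \eqref{eq:var-area} to $t \mapsto \phi_{t,s}$ for each fixed $s$, we get
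	\begin{equation*}
		A_{t}
		= A_{0} + \frac{t^{2}}{2} \rho \bigl( \langle J W, W \rangle + \langle W', W' \rangle \bigr)
		+ O(t^{3}).
	\end{equation*}
	The first two assertions follow, the second by the product rule.

	Now take any compactly supported $W$,
	let $\phi_{t,s} = \Exp (t W(s))$,
	and integrate in $s$.
	The first variation of area is zero, so the cylinder is minimal.
	Comparing \eqref{eq:second} with \eqref{eq:var-area} for the cylinder gives
	\begin{equation*}
		\int \rho \langle L W, W \rangle \, d s
		= \int \rho \langle x^{-2} J^{+} W, W \rangle \, d s.
	\end{equation*}
	The differential operators $L$ and $x^{-2} J^{+}$ are both symmetric
	for $\int \rho \langle \cdot, \cdot \rangle \, d s$,
	so they are equal by polarization.
\end{proof}

The reason for introducing $x$ is the action of $L$ on its powers.
Differentiating $\rho \, (x^{m})' = m x^{m-2k-2} x'$ and using \eqref{eq:x},
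we find, for $\nu \in \Gamma(N \Sigma)$,
\begin{equation} \label{eq:two-term}
	L(x^{m} \nu) = m (2k + 2 - m) \, x^{m-2} \nu + x^{m} J_{m} \nu,
\end{equation}
where
\begin{equation*}
	J_{m} = J + 2 \lambda m (2k + 1 - m).
\end{equation*}
As $l$ runs from $1$ to $k+1$,
the pair $\{ k+l, k-l+1 \}$ runs through all pairs of non-negative integers with sum $2k+1$.
Each pair has exactly one even member, and therefore
\begin{equation} \label{eq:product}
	\mathcal{J} = J_{2k} \cdots J_{2} J_{0}.
\end{equation}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

The cylinder over $f$ is minimal,
so it equals $F_{0}^{+}$ by the uniqueness of the $u^{(l)}$.
Hence, for small $t$,
$F_{t}^{+}$ is a variation of the type considered in Section~\ref{sec:cylinder}.
Its field $W$ is smooth up to $s = 0$, and $W(0) = V$.
Differentiate \eqref{eq:minimal} in $t$.
By \eqref{eq:var-H} and Proposition~\ref{prop:cylinder},
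the result is $x^{2} L W = O(x^{2k+2})$.
In other words, for some $Z \in \Gamma(N \Sigma)$,
\begin{equation} \label{eq:Z}
	L W = x^{2k} Z + O(x^{2k+1}).
\end{equation}

If a function $a(s)$ is an integer power of $s$ times a function smooth up to $s = 0$,
let $\Res a$ be the coefficient of $s^{-1}$ in its expansion.
Note that $\Res a' = 0$.
When $A_{t}$ is integrated over $\{ r > \epsilon \}$,
only the term in $s^{-1}$ produces a logarithm.
Since $s / r$ is smooth and positive,
the logarithmic coefficient for $F_{t}$ is $K_{t} = \Res A_{t}$.
We may differentiate under $\Res$,
because $s^{2k+1} A_{t}(s)$ is smooth in $(t, s)$ up to $s = 0$.
The last term of \eqref{eq:second} has no residue,
so \eqref{eq:Z} yields
\begin{equation} \label{eq:K}
	\left. \frac{d^{2} K_{t}}{d t^{2}} \right|_{t=0}
	= \Res \bigl( x^{-2k-1} \langle L W, W \rangle \bigr)
	= \langle Z, V \rangle.
\end{equation}

To find $Z$,
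take the Taylor expansion $W \sim \sum_{m \geq 0} x^{m} W_{m}$, in which $W_{0} = V$.
By \eqref{eq:two-term}, the coefficient of $x^{2j}$ in $L W$ is
\begin{equation*}
	4 (j+1)(k-j) W_{2j+2} + J_{2j} W_{2j}.
\end{equation*}
According to \eqref{eq:Z}, this is zero for $0 \leq j < k$ and equals $Z$ for $j = k$.
Thus
\begin{equation*}
	W_{2j+2} = - \frac{J_{2j} W_{2j}}{4 (j+1)(k-j)} \quad (0 \leq j < k),
	\qquad
	Z = J_{2k} W_{2k},
\end{equation*}
and \eqref{eq:product} gives
\begin{equation*}
	Z = \frac{(-1)^{k}}{4^{k} (k!)^{2}} \, J_{2k} \cdots J_{2} J_{0} V
	= \frac{c_{k}}{k} \, \mathcal{J} V.
\end{equation*}
Substituting this in \eqref{eq:K} and dividing by $2 c_{k}$ proves the theorem.
\qed

\section{Application} \label{sec:application}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
	As in~\cite{T}, we diagonalize $\mathcal{J}$ by spherical harmonics.
	Write $\mathbb{R}^{n+1} = \mathbb{R}^{2k+1} \oplus \mathbb{R}^{n-2k}$,
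	with $S^{2k}$ the unit sphere of the first summand.
	Normal fields are then maps $S^{2k} \to \mathbb{R}^{n-2k}$.
	We have $2 \lambda = 1$ and $J = \Delta - 2k$,
	so $J$ acts on harmonics of degree $i$ as multiplication by $(i-1)(i+2k)$.
	The factor $J_{2k} = J + 2k$ annihilates degree $0$,
	the factor $J_{0} = J$ annihilates degree $1$,
	and every factor in \eqref{eq:product} is positive in degrees $i \geq 2$.
	Hence $\mathcal{J} \geq 0$,
	and its kernel consists of the restrictions of the affine maps
	$\mathbb{R}^{2k+1} \to \mathbb{R}^{n-2k}$.

	The conformal vector fields of $S^{n}$ are $y \mapsto B y + b - (b \cdot y) y$,
	with $B$ skew-symmetric and $b \in \mathbb{R}^{n+1}$.
	Along $S^{2k}$,
	the normal part of such a field is the projection of $B y + b$ to $\mathbb{R}^{n-2k}$.
	This is affine in $y$, and every affine map arises in this way.
\end{proof}

\end{document}
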